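\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\loc}{loc}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HS}{{\rm HS}}

\title[Amenable absorption for quantum radial MASAs]{Amenable absorption for the radial MASA in free orthogonal and quantum permutation groups}
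\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the radial subalgebra $A$ of $M=L^\infty(\G)$ is maximal amenable when $\G=O_N^+$ with $N\geqslant 3$, when $\G=S_N^+$ with $N\geqslant 5$, and more generally for all non-coamenable free orthogonal and quantum automorphism groups of Kac type. These ranges are optimal. In fact $A$ contains every amenable subalgebra that it meets diffusely, and $A'\cap M^\omega$ is free from $M$ over $A$. We also determine the associated bimodule. The main tool is an operator norm estimate for the creation part of the characters.
\end{abstract}

\maketitle

\section{Introduction}

The first explicit maximal amenable subalgebra of a free group factor was found by S.~Popa \cite{Po}. It is the generator MASA, and his proof rests on what is now called the asymptotic orthogonality property. J.~Cameron, J.~Fang, M.~Ravichandran and S.~White \cite{CFRW} later treated the radial MASA by the same method, and C.~Wen \cite{Wen} showed that the radial MASA is even \emph{absorbing}: it contains every amenable subalgebra with which it has diffuse intersection.

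For a compact quantum group $\G$ with commutative fusion rules, the natural counterpart of the radial MASA is the subalgebra $A\subset M=L^\infty(\G)$ generated by the characters. A.~Freslon and R.~Vergnioux \cite{FV} proved that for $\G=O_N^+$ with $N\geqslant3$ it is a mixing MASA with Lebesgue spectral measure, and they suggested that this should also hold for the quantum permutation groups $S_N^+$. Two later works are closest to the present one.
\begin{itemize}
\item R.~Vergnioux and X.~Wang \cite{VW} computed the Puk\'anszky invariant of $A\subset L^\infty(O_N^+)$. They proved the asymptotic orthogonality property, hence maximal amenability, \emph{for $N$ large enough}.
\item J.~Krajczok and M.~Wasilewski \cite{KW} proved that $A$ is not maximal abelian for the free orthogonal and quantum automorphism groups which are not of Kac type.
\end{itemize}

We remove the restriction on $N$, strengthen both maximal amenability and asymptotic orthogonality, and treat the quantum automorphism groups at the same time.

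\begin{main}
Let $\G$ be of Kac type, and either a free orthogonal quantum group of size $N\geqslant3$ or a quantum automorphism group $\Aut^+(B,\psi)$, where $\psi$ is a $\delta$-form and $\dim B\geqslant5$.
\begin{enumerate}
\item If $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$. In particular $A$ is maximal amenable.
\item For every diffuse von Neumann subalgebra $A_0\subset A$ and every free ultrafilter $\omega$ on $\N$, the algebras $M$ and $A_0'\cap M^\omega$ are free with amalgamation over $A$.
\item The $A$-$A$-bimodule $L^2(M)\ominus L^2(A)$ is an infinite multiple of the coarse bimodule.
\end{enumerate}
\end{main}

For $O_N^+$, assertion (3) is known from \cite{FV,VW}. Combined with \cite{KW}, assertion (1) decides the maximal amenability of $A$ throughout the two families (Corollary~\ref{cor:iff}). We also deduce that $L^\infty(\Aut^+(B,\psi))$ is a full factor in the Kac case as soon as $\dim B\geqslant5$, which M.~Brannan \cite{Bra} had proved for $\dim B\geqslant8$.

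\bigskip

The assumption on $N$ in \cite{VW} is needed to show that a quantum version of R\u adulescu's basis is a Riesz basis. We use no basis at all. Let $S_m$ be the part of left multiplication by the character $\chi_m$ which increases the length by $m$. Our key estimate (Theorem~\ref{thm:key}) reads
\[
\|S_m^*\,y\,S_m\|\leqslant C_y\,\rho^m,\qquad \rho<1,
\]
for every polynomial $y$ orthogonal to $A$. It is an operator norm counterpart of the scalar estimate of \cite{FV}. On the other hand, the shift underlying the $S_m$ turns out to be hyponormal, which forces central states to take the value $1$ on $S_mS_m^*$. Assertion (1) then follows in a few lines by the method of central states of R.~Boutonnet and A.~Carderi \cite{BC}, in the form given by N.~Ozawa \cite{Oz}. Assertion (2) is modelled on a theorem of C.~Houdayer and A.~Ioana \cite{HI} for free products. They use the $L^p$-bounds of T.~Mei and \'E.~Ricard \cite{MR}. Here an approximate form of the Cotlar identity behind those bounds is sufficient.

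\bigskip

Section~\ref{sec:prelim} fixes a framework common to the two families. Section~\ref{sec:JW} contains three results derived from the Jones-Wenzl projections, and Section~\ref{sec:key} combines two of them into the key estimate. The three assertions of the theorem are proved in Section~\ref{sec:radial}.

\section{Preliminaries}\label{sec:prelim}

Scalar products are left-linear and subalgebras are unital. The trace $\Tr$ and the Hilbert-Schmidt norm $\|\cdot\|_\HS$ are not normalized. We refer to \cite{NT} for compact quantum groups and C*-tensor categories.

\subsection{Two families of quantum groups}

Let $F\in GL_N(\C)$ satisfy $F\bar F=\pm1$. The \emph{free orthogonal quantum group} $O^+(F)$ is generated by the entries of a universal unitary matrix $u$ with $u=F\bar uF^{-1}$. It is of Kac type when $F$ is unitary, and $O_N^+=O^+(1_N)$.

Let $B$ be a finite-dimensional C*-algebra. A faithful state $\psi$ on $B$ is a \emph{$\delta$-form} if the multiplication map $B\otimes B\to B$ is $\delta$ times a coisometry for the scalar products given by $\psi$. The \emph{quantum automorphism group} $\Aut^+(B,\psi)$ is the universal compact quantum group acting on $(B,\psi)$. It is of Kac type when $\psi$ is the unique tracial $\delta$-form, and for $B=\C^N$ it is $S_N^+$.

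Except in Corollary~\ref{cor:iff}, $\G$ is of Kac type and we are in one of the following cases:
\begin{itemize}
\item $\G=O^+(F)$ with $N\geqslant3$, and we put $\delta=N$ and $e=1$;
\item $\G=\Aut^+(B,\psi)$ with $\dim B\geqslant 5$, and we put $\delta=\sqrt{\dim B}$ and $e=2$.
\end{itemize}
We set $I=e\N$ and write $\delta=q+q^{-1}$ with $0<q<1$. Since $\delta^2\geqslant5$, we have $q^2<1/2$. The letters $C\geqslant 1$ and $\rho\in\left]0,1\right[$ denote constants depending only on $\G$, which may increase from one occurrence to the next.

\subsection{The Temperley-Lieb category}

Let $\mathcal T$ be the Temperley-Lieb C*-tensor category. It is generated by an object $v$ and a morphism $t:\mathbf 1\to v\otimes v$ with $t^*t=\delta$ and $(t^*\otimes\id)(\id\otimes t)=\pm\id$; the sign will play no role. We write $\id_n$ for the identity of $v^{\otimes n}$ and $P_n$ for the Jones-Wenzl projection on $v^{\otimes n}$, whose range is a simple object denoted by $n$. The fusion rules are those of $SU(2)$, and $P_{a+b+c}(\id_a\otimes P_b\otimes\id_c)=P_{a+b+c}$.

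The dimension of $n$ is $d_n=[n+1]$, where $[n]=(q^{-n}-q^n)/(q^{-1}-q)$. We will freely use the elementary inequalities
\begin{equation}\label{eq:dim}
q^{-n}\leqslant d_n\leqslant\frac{q^{-n}}{1-q^2},\quad \frac{d_n}{q}\leqslant d_{n+1}\leqslant\delta d_n,\quad d_ad_c\leqslant\frac{d_{a+c}}{1-q^2},\quad \Big|\frac{d_j}{d_{a+j}}-q^a\Big|\leqslant Cq^{a+2j}.
\end{equation}
If $\Tr_a$ denotes the categorical trace over $v^{\otimes a}$, then
\begin{equation}\label{eq:ptr}
(\Tr_a\otimes\id)(P_{a+c})=(\id\otimes\Tr_a)(P_{c+a})=\frac{d_{a+c}}{d_c}P_c .
\end{equation}

We need two facts from the literature. The first is \cite[Lem A.4]{VV}: for all $a,b,c\in\N$,
\begin{equation}\label{eq:VV}
\|(P_{a+b}\otimes\id_c)(\id_a\otimes P_{b+c})-P_{a+b+c}\|\leqslant Cq^b.
\end{equation}
For the second, let $t_j=(\id_1\otimes t_{j-1}\otimes\id_1)t$ consist of $j$ nested cups, with $t_0=1$, and put $U_{r,j,s}=\id_r\otimes t_j\otimes\id_s$. If $a=r+j$, $b=j+s$ and $n=r+s$, then $V_n^{a,b}=\kappa_{r,j,s}(P_a\otimes P_b)U_{r,j,s}P_n$ is an isometry from $n$ to $a\otimes b$, where
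\[
\kappa_{r,j,s}^{2}=\frac{[r+j]!\,[j+s]!\,[r+s+1]!}{[r+j+s+1]!\,[r]!\,[j]!\,[s]!}.
\]
This is the evaluation of the theta net, see \cite{KL} and \cite[Lem 4.8]{Ver}. Now $[n]!$ is comparable to $q^{-n(n-1)/2}(1-q^2)^{-n}$, and
\[
\frac{\kappa^2_{r+1,j,s}}{\kappa^2_{r,j,s}}=\frac{[r+j+1]\,[r+s+2]}{[r+j+s+2]\,[r+1]}=1+O(q^{2r})
\]
uniformly in $j$ and $s$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_{r,j,s}^2\leqslant Cq^j\qquad\text{and}\qquad|\kappa_{r+e,j,s}^2-\kappa_{r,j,s}^2|\leqslant Cq^{j+r}.
\end{equation}

\subsection{Products of coefficients}

By \cite{Ban96,Ban99}, see also \cite{DV}, the representation category of $\G$ is unitarily monoidally equivalent to the full subcategory of $\mathcal T$ with simple objects $n\in I$. For $n\in I$, the object $v^{\otimes n}$ thus corresponds to a representation on a Hilbert space $E_n$, with $E_{a+b}=E_a\otimes E_b$. The irreducible representation $u^n$ acts on $H_n=P_nE_n$, and we identify $\B(H_n)$ with $P_n\B(E_n)P_n$.

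For $a,b\in I$, every morphism $v^{\otimes a}\to v^{\otimes b}$ of $\mathcal T$ gives an operator $E_a\to E_b$ of the same norm, even if it is written in terms of objects outside $I$. As $\G$ is of Kac type, for $n\in I$ we have $\dim H_n=d_n$, $\Tr_n$ is the usual trace over $E_n$, and $t_n=\sum_\alpha\xi_\alpha\otimes\eta_\alpha$ for two orthonormal bases $(\xi_\alpha)$, $(\eta_\alpha)$ of $E_n$.

Let $h$ be the Haar trace of $M=L^\infty(\G)$ and let $\Hh=L^2(M)$. The algebra $M$ acts on $\Hh$ on the left, and $R_w$ denotes right multiplication by $w\in M$. For $X\in\B(H_n)$, put $u^n(X)=(\id\otimes\Tr)(u^n(1\otimes X))$. These elements form a self-adjoint subspace $K_n\subset M$. The $K_n$ span the dense $*$-subalgebra $\Pol(\G)$, and
\[
\Hh=\bigoplus_{n\in I}K_n,\qquad\langle u^n(X),u^n(X')\rangle=d_n^{-1}\Tr(X'^*X).
\]
Let $p_n$ be the projection onto $K_n$. The product of $x=u^a(X)$ and $w=u^b(W)$ has one component for each decomposition $a=r+j$, $b=j+s$ with $r,j,s\in\N$, namely
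\begin{equation}\label{eq:product}
p_n(xw)=u^n\big(V_n^{a,b*}(X\otimes W)V_n^{a,b}\big)=\kappa_{r,j,s}^2\,u^n\big(P_nU_{r,j,s}^*(X\otimes W)U_{r,j,s}P_n\big),\qquad n=r+s.
\end{equation}
The next lemma is the estimate behind the property of rapid decay \cite{Ver,Bra}.

\begin{lem}\label{lem:RD}
With this notation, for all $X\in\B(E_a)$ and $W\in\B(E_b)$,
\[
\|U_{r,j,s}^*(X\otimes W)U_{r,j,s}\|_\HS\leqslant\delta\|X\|_\HS\|W\|_\HS.
\]
Consequently $\|p_n(xw)\|_2\leqslant C\|x\|_2\|w\|_2$ for all $x\in K_a$ and $w\in K_b$.
\end{lem}

\begin{proof}
If $j\in I$, write $X=\sum X_{\alpha\beta}\otimes\xi_\alpha\xi_\beta^*$ and $W=\sum\eta_\alpha\eta_\beta^*\otimes W_{\alpha\beta}$. The operator is then $\sum X_{\alpha\beta}\otimes W_{\alpha\beta}$, and the Cauchy-Schwarz inequality gives the bound without the factor $\delta$. If $j\notin I$, then $j-1\in I$, and we use $U_{r,j,s}=U_{r+1,j-1,s+1}U_{r,1,s}$ with $\|U_{r,1,s}\|^2=\delta$. The last assertion follows from \eqref{eq:kappa}, \eqref{eq:product} and $d_ad_b/d_n\leqslant Cq^{-2j}$.
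\end{proof}

The characters are $\chi_n=u^n(P_n)$ and the \emph{radial subalgebra} is $A=\{\chi_e\}''$. The family $(\chi_n)_{n\in I}$ is an orthonormal basis of $L^2(A)$. We put $K_n^\circ=K_n\ominus\C\chi_n=\{u^n(X):\Tr X=0\}$ and $K^\circ_{\leqslant n}=\bigoplus_{a\leqslant n}K_a^\circ$. Trace-preserving conditional expectations are denoted by $\E$, and $M\ominus A=\ker\E_A$.

\section{Working with the Jones-Wenzl projections}\label{sec:JW}

\subsection{Partial traces}

For $a,b,c\in I$ and $Z\in\B(H_a)$, define
\[
\Phi_{b,c}(Z)=\frac{d_c}{d_{a+b+c}}(\Tr_{a+b}\otimes\id)\big(P_{a+b+c}(Z\otimes\id_{b+c})\big)\in\B(H_c).
\]
This map is completely positive. By \eqref{eq:ptr} it is unital, hence contractive, and it preserves the normalized traces. We show that it forgets $Z$ as $b\to\infty$, uniformly in $a$ and $c$. For $O_N^+$, related estimates were obtained in \cite[Prop 3.2]{FV} and \cite[Sec 1]{VW}. Our argument is different: it is of Doeblin type, and it is the only place where $q^2<1/2$ is used.

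\begin{prop}\label{prop:trace}
For all $a,b,c\in I$ and all $Z\in\B(H_a)$ with $\Tr Z=0$, we have $\|\Phi_{b,c}(Z)\|\leqslant C\rho^b\|Z\|$.
\end{prop}

\begin{proof}
Let $\gamma_b\leqslant1$ be the supremum of $\|\Phi_{b,c}(Z)\|$ over all $a,c\in I$ and all traceless contractions $Z\in\B(H_a)$. Fix such a $Z$ and put $Z_j=\Phi_{0,j}(Z)\in\B(H_j)$ for $j\in I$. These operators are traceless.

The map from $\B(H_a)$ to $\B(H_j)$ given by
\[
X\mapsto\frac{d_j}{d_{a+j}}(\Tr_a\otimes\id)\big((P_a\otimes P_j-P_{a+j})(X\otimes\id_j)\big)
\]
is completely positive. It sends the unit to the scalar $d_ad_j/d_{a+j}-1$, and it sends $Z$ to $-Z_j$. Hence, by \eqref{eq:dim},
\begin{equation}\label{eq:theta}
\|Z_j\|\leqslant\theta:=\frac{q^2}{1-q^2}<1.
\end{equation}

Next, for $i\in I$ we have
\[
P_{j+i}(Z_j\otimes\id_i)=\frac{d_j}{d_{a+j}}(\Tr_a\otimes\id)\big((\id_a\otimes P_{j+i})(P_{a+j}\otimes\id_i)(Z\otimes\id_{j+i})\big).
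\]
The trace norm of $Z$ is at most $d_a$, so \eqref{eq:VV} and \eqref{eq:dim} give
\begin{equation}\label{eq:cauchy}
\|Z_{j+i}-P_{j+i}(Z_j\otimes\id_i)\|\leqslant Cq^j.
\end{equation}
This has two consequences. First, the operator
\[
\Phi_{b,c}(Z)-\Phi_{0,c}(Z_b)=\frac{d_c}{d_{b+c}}(\Tr_b\otimes\id)\big(Z_{b+c}-P_{b+c}(Z_b\otimes\id_c)\big)
\]
has norm at most $Cq^b$, because the argument of the partial trace is supported on $H_b\otimes H_c$. Second, the traceless operator $Z_j'=Z_{j+e}-P_{j+e}(Z_j\otimes\id_e)P_{j+e}$ has norm at most $Cq^j$.

For $j+e\leqslant b$, cyclicity of the partial trace gives $\Phi_{b-j,c}(Z_j)=\Phi_{b-j-e,c}(P_{j+e}(Z_j\otimes\id_e)P_{j+e})$. Thus for $j_0\leqslant b$ in $I$ we have the telescoping sum
\[
\Phi_{0,c}(Z_b)=\Phi_{b-j_0,c}(Z_{j_0})+\sum_{j\in I,\ j_0\leqslant j<b}\Phi_{b-j-e,c}(Z_j').
\]
Altogether there is a constant $C_0$, independent of $j_0$ and $b$, such that
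\[
\gamma_b\leqslant\theta\gamma_{b-j_0}+C_0\sum_{j\in I,\ j_0\leqslant j<b}q^j\gamma_{b-j-e}+C_0q^b.
\]
Choose $j_0>0$ so large that $\theta+C_0\sum_{j\geqslant j_0}q^j<1$. Then choose $\rho\in\left]q,1\right[$ so close to $1$ that
\[
\theta':=\theta\rho^{-j_0}+C_0\sum_{j\geqslant j_0}q^j\rho^{-j-e}<1.
\]
By induction on $b$, we get $\gamma_b\leqslant C_1\rho^b$ with $C_1=\max(\rho^{-j_0},C_0/(1-\theta'))$.
\end{proof}

\subsection{Commutators with the right action}

An operator $T\in\B(\Hh)$ has \emph{degree} $k$ if $TK_n\subset K_{n+k}$ for all $n$, where $K_n=0$ for $n\notin I$. Each $y\in K_a$ is the sum of its components $y^{(k)}=\sum_np_{n+k}\,y\,p_n$, where $k\in e\mathbb Z$ and $|k|\leqslant a$. They satisfy $\|y^{(k)}\|\leqslant\|y\|$ and $(y^{(k)})^*=(y^*)^{(-k)}$.

These components do not commute with $R_w$, but they nearly do unless $w$ cancels most of the vector it acts on. To quantify this, let $\loc(T)\in[0,\infty]$ be the least constant such that
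\[
\|p_l[T,R_w]p_a\|\leqslant\loc(T)\,q^{(a+l-b)/2}\,\|w\|_2\qquad\text{for all }a,b,l\in I,\ w\in K_b.
\]
The function $\loc$ is subadditive and vanishes on $M$. Since $R_w^*=R_{w^*}$, we have $\loc(T^*)=\loc(T)$. By the Leibniz rule, contractions $T_1,\dots,T_p$ of degrees $k_1,\dots,k_p$ satisfy
\begin{equation}\label{eq:leibniz}
\loc(T_1\cdots T_p)\leqslant q^{-(|k_1|+\dots+|k_p|)/2}\sum_i\loc(T_i).
\end{equation}

\begin{prop}\label{prop:loc}
For all $m\in I\setminus\{0\}$, $y\in K_m$ and $k$, we have $\|y\|\leqslant C^m\|y\|_2$ and $\loc(y^{(k)})\leqslant C^m\|y\|_2$.
\end{prop}

\begin{proof}
First let $y=u^e(Y)$ with $\|y\|_2=1$, and let $T=y^{(e)}$. Take $x=u^a(X)$ and $w=u^b(W)$ with $\|x\|_2=\|w\|_2=1$. We have to estimate
\[
p_l[T,R_w]x=Tp_{l-e}(xw)-p_l((Tx)w).
\]
By Lemma~\ref{lem:RD} its norm is at most $C$, which is enough if $a+l-b<e$. Otherwise $n=l-e$ satisfies $n\geqslant b-a$. By the fusion rules, both terms then vanish unless $a=r+j$, $b=j+s$ and $n=r+s$ for some $r,j,s\in\N$.

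In that case put $U=U_{r+e,j,s}$ and $\Pi=P_{r+e}\otimes\id_j\in\B(E_{a+e})$. Since $UP_l=(\Pi\otimes\id_b)UP_l$, formula \eqref{eq:product} gives
\[
p_l[T,R_w]x=u^l\big(P_lU^*(X_0\otimes W)UP_l\big),
\]
where
\[
X_0=\kappa_{r,j,s}^2\,\Pi(Y\otimes X)\Pi-\kappa_{r+e,j,s}^2\,P_{a+e}(Y\otimes X)P_{a+e}.
\]
The operator $Y\otimes X$ absorbs $\id_e\otimes P_a$ on both sides, and $\|(\id_e\otimes P_a)\Pi-P_{a+e}\|\leqslant Cq^r$ by \eqref{eq:VV}. Together with \eqref{eq:kappa}, this yields $\|X_0\|_\HS\leqslant Cq^{j+r}d_a^{1/2}$. By Lemma~\ref{lem:RD},
\[
\|p_l[T,R_w]x\|_2\leqslant Cq^{j+r}(d_ad_b/d_l)^{1/2}\leqslant Cq^r.
\]
As $r=(a+l-b-e)/2$, we have shown that $\loc(y^{(e)})\leqslant C$. The same bound follows for $y^{(-e)}$ by taking adjoints, and then for $y^{(0)}=y-y^{(e)}-y^{(-e)}$.

Now let $y=u^m(Y)$ with $m=pe$. Since $H_m\subset H_e^{\otimes p}$, the element $y$ is a linear combination of $d_e^{2p}$ products of $p$ matrix entries of $u^e$, with coefficients bounded by $\|Y\|\leqslant d_m^{1/2}\|y\|_2$. This bounds $\|y\|$. Splitting each entry into its at most three components and applying \eqref{eq:leibniz} bounds $\loc(y^{(k)})$.
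\end{proof}

\subsection{The radial shift}

For $m\in I$, let $S_m=\chi_m^{(m)}$. Explicitly,
\[
S_mu^n(X)=u^{m+n}\big(P_{m+n}(\id_m\otimes X)P_{m+n}\big).
\]
We have $S_mS_{m'}=S_{m+m'}$ and $S_m\chi_n=\chi_{m+n}$. By \eqref{eq:ptr},
\begin{equation}\label{eq:HS}
\|P_{m+n}(\id_m\otimes X)\|_\HS=d_{m+n}^{1/2}\|u^n(X)\|_2 .
\end{equation}
So $S_m$ is a contraction, and $D_m=1-S_mS_m^*$ is a positive contraction.

\begin{prop}\label{prop:shift}
Let $m\in I$ and $\varepsilon>0$. Every projection $\pi\in A$ of sufficiently small trace satisfies $\|\pi D_m\pi\|\leqslant\varepsilon$.
\end{prop}

\begin{proof}
We realize the $S_m$ as powers of a weighted shift defined in $\mathcal T$, show that this shift is hyponormal, and conclude by the positive commutator argument of Putnam and Kato \cite{Ka}.

\medskip\noindent\textbf{Step 1.}
For $k\in2\N$ and $n\in\N$, let $\Ee_{k,n}=\Hom_{\mathcal T}(n,n\otimes k)$, with scalar product $\langle f,g\rangle=\Tr(g^*f)/d_n$. This space is a line if $n\geqslant k/2$, and zero otherwise. Let $\Ee_k=\bigoplus_{n\in\N}\Ee_{k,n}$. For $a\in\N$ and $f\in\Ee_{k,n}$, put
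\[
L_af=\sum_{l\subset a\otimes n}(V_l^{a,n*}\otimes\id_k)(\id_a\otimes f)V_l^{a,n}\in\Ee_k .
\]
We have $L_1^2=1+L_2$. Indeed, both sides send $f$ to $\sum_l\sum_V(V^*\otimes\id_k)(\id_2\otimes f)V$, where $V$ runs through an orthonormal basis of $\Hom(l,v\otimes v\otimes n)$, and this sum does not depend on the basis.

The component of $L_1f$ in $\Ee_{k,n+1}$ is
\[
\sigma f=(P_{n+1}\otimes\id_k)(\id_1\otimes f)P_{n+1}.
\]
Since $\kappa_{0,1,n-1}^2=d_{n-1}/d_n$, the component in $\Ee_{k,n-1}$ is $(d_{n-1}/d_n)(\Tr_1\otimes\id)(f)$. Its scalar product with $g\in\Ee_{k,n-1}$ equals $\Tr((\id_1\otimes g^*)f)/d_n=\langle f,\sigma g\rangle$. Thus $L:=L_1=\sigma+\sigma^*$.

For $n\in I$, the map $\bar\zeta\otimes f\mapsto d_k^{1/2}u^n((\id_n\otimes\zeta^*)f)$ is a unitary from $\bigoplus_k\bar H_k\otimes\Ee_{k,n}$ onto $K_n$. It is isometric by Schur's lemma applied to the intertwiners $(\Tr_n\otimes\id)(fg^*)$, and both spaces have dimension $d_n^2$. In this way $\Hh$ becomes the part of $\bigoplus_k\bar H_k\otimes\Ee_k$ where $n\in I$. By \eqref{eq:product}, for $a,m\in I$ the operators $\chi_a$ and $S_m$ are the restrictions of $\bigoplus_k1\otimes L_a$ and $\bigoplus_k1\otimes\sigma^m$. In particular $\chi_e$ acts as $L$ if $e=1$, and as $L^2-1$ if $e=2$. The summand $k=0$ of $\Hh$ is $L^2(A)$.

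\medskip\noindent\textbf{Step 2.}
Let $f\in\Ee_{k,n}$ be a unit vector. Put $\tilde f=\id_1\otimes f$ and $P'=\id_1\otimes P_n-P_{n+1}$. With the convention $d_{-1}=0$, we have $(\Tr_1\otimes\id)(P')=(d_{n-1}/d_n)P_n$. For the Hilbert-Schmidt norm given by the categorical trace, we therefore have
\begin{gather*}
\|\tilde f\|_\HS^2=\delta d_n=d_{n+1}+d_{n-1},\qquad\|\tilde fP'\|_\HS^2=\|(P'\otimes\id_k)\tilde f\|_\HS^2=d_{n-1},\\
\|(P'\otimes\id_k)\tilde fP'\|_\HS^2=d_{n-1}\|\sigma^*f\|^2.
\end{gather*}
Cutting $\tilde f$ into four orthogonal blocks by $P_{n+1}$ and $P'$, we obtain
\begin{equation}\label{eq:osc}
d_{n+1}\|\sigma f\|^2=d_{n+1}-d_{n-1}+d_{n-1}\|\sigma^*f\|^2 .
\end{equation}

The operator $G=1-\sigma\sigma^*$ acts on the line $\Ee_{k,n}$ by a scalar $g_n$, and $1-\sigma^*\sigma$ acts on it by $g_{n+1}$. By \eqref{eq:osc},
\[
g_{k/2}=1\qquad\text{and}\qquad g_{n+1}=\frac{d_{n-1}}{d_{n+1}}\,g_n\in[0,q^2g_n].
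\]
Hence $\sigma$ is a contraction and
\begin{equation}\label{eq:hypo}
[L,\sigma-\sigma^*]=2(\sigma^*\sigma-\sigma\sigma^*)\geqslant2(1-q^2)G\geqslant0.
\end{equation}

If $k=0$, then $\sigma$ is the unilateral shift. If $k\geqslant2$, then $g_i\leqslant\delta^2g_{i+1}$ for all $i\geqslant k/2$. On $\Ee_{k,n}$ the operator $1-\sigma^m\sigma^{*m}$ equals $1-\prod(1-g_i)\leqslant\sum g_i$, where $i$ ranges from $\max(k/2,n-m+1)$ to $n$. It follows that
\begin{equation}\label{eq:domin}
1-\sigma^m\sigma^{*m}\leqslant m\delta^{2m}G\qquad\text{on $\Ee_k$, for all }k\geqslant2.
\end{equation}

\medskip\noindent\textbf{Step 3.}
Let $\Omega$ be a bounded interval with centre $s_0$ and length $|\Omega|$. Replace $L$ by $L-s_0$ in the commutator \eqref{eq:hypo} and compress by $1_\Omega(L)$. Since $\|(L-s_0)1_\Omega(L)\|\leqslant|\Omega|/2$ and $\|\sigma-\sigma^*\|\leqslant2$, we get
\begin{equation}\label{eq:putnam}
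\|G^{1/2}1_\Omega(L)G^{1/2}\|=\|1_\Omega(L)\,G\,1_\Omega(L)\|\leqslant\frac{|\Omega|}{1-q^2}.
\end{equation}
The left-hand side is monotone and countably subadditive in $\Omega$. So \eqref{eq:putnam} holds for every Borel set $\Omega$, with $|\Omega|$ its Lebesgue measure.

By Step 1, a projection $\pi\in A$ is the restriction to $\Hh$ of $\bigoplus_k1\otimes1_\Omega(L)$ for some Borel set $\Omega\subset[-2,2]$. Looking at $k=0$, we see that $h(\pi)$ is the measure of $\Omega$ for the semicircle law. Hence $|\Omega|\to0$ as $h(\pi)\to0$. On $\Hh\ominus L^2(A)$, \eqref{eq:domin} and \eqref{eq:putnam} give $\|\pi D_m\pi\|\leqslant m\delta^{2m}|\Omega|/(1-q^2)$. On $L^2(A)$, the operator $D_m$ is the projection onto the span of the $\chi_l$ with $l<m$, so that $\|\pi D_m\pi\|\leqslant h(\pi)\sum_{l<m}\|\chi_l\|^2$ there.
\end{proof}

\section{The key estimate}\label{sec:key}

\begin{thm}\label{thm:key}
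For all $a\in I\setminus\{0\}$, $y\in K_a^\circ$ and $m\in I$,
\[
\|S_m^*\,y\,S_m\|\leqslant C^a\rho^m\|y\|_2 .
\]
\end{thm}

\begin{proof}
Write $y=u^a(Y)$ and assume $\|y\|_2=1$, so that $\|Y\|\leqslant C^a$. Let $b$ be the largest element of $I$ with $4b\leqslant m$. If $b<a$, then $m\leqslant4a$ and the bound $\|y\|\leqslant C^a$ suffices. We therefore assume $b\geqslant a$.

It is enough to treat each of the at most $2a+1$ components $T=y^{(k)}$. Since $S_m^*TS_m$ has degree $k$, it is then enough to bound $\langle TS_mx,S_mx'\rangle$ for unit vectors $x\in K_i$ and $x'\in K_{i+k}$, uniformly in $i$. Put $c=m+i-2b$ and $l=m+i+k=2b+k+c$. Since $|k|\leqslant b$, we may define
\[
u^c(X_1)=S_{m-2b}x,\qquad u^{c-b}(X_2')=S_{m-3b-k}x',\qquad u^c(X_1')=S_{m-2b-k}x',\qquad u^l(X')=S_mx'.
\]
All these vectors have norm at most $1$. We first let $T$ act on the leftmost $b$ strands only. We then remove one Jones-Wenzl projection, and finally apply Proposition~\ref{prop:trace}.

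\medskip\noindent\textbf{Step 1.}
Let $w=S_bu^c(X_1)\in K_{b+c}$, so that $S_mx=S_bw=p_{2b+c}(\chi_bw)$. Let $z=T\chi_b=p_{b+k}(y\chi_b)$. By Proposition~\ref{prop:loc},
\[
\|TS_mx-p_l(zw)\|_2=\|p_l[T,R_w]\chi_b\|_2\leqslant\loc(T)\,q^{b+k/2}\leqslant C^aq^b.
\]
Write $z=u^{b+k}(Z)$. We have $\|Z\|\leqslant\|Y\|$ by \eqref{eq:product}. Moreover $\Tr Z=0$, because $y$ is orthogonal to $A$ and so $\langle y\chi_b,\chi_{b+k}\rangle=0$. As $p_l(zw)=u^l(P_l(Z\otimes\id_b\otimes X_1)P_l)$, it remains to bound
\begin{equation}\label{eq:step1}
\langle p_l(zw),S_mx'\rangle=d_l^{-1}\Tr\big(X'^*(Z\otimes\id_b\otimes X_1)\big).
\end{equation}

\medskip\noindent\textbf{Step 2.}
We have $X'=P_l(\id_{3b+k}\otimes X_2')P_l$ and $X_1'=P_c(\id_b\otimes X_2')P_c$. The projection $P_{3b+k}\otimes\id_{c-b}$ commutes with $\id_{3b+k}\otimes X_2'$ and is absorbed by $P_l$. Hence the difference $X''=X'-P_l(\id_{2b+k}\otimes X_1')$ can be written as
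\[
X''=P_l(\id_{3b+k}\otimes X_2')\big[P_l-(P_{3b+k}\otimes\id_{c-b})(\id_{2b+k}\otimes P_c)\big].
\]
By \eqref{eq:HS} and \eqref{eq:VV}, $\|X''\|_\HS\leqslant Cq^bd_l^{1/2}$. Using $X''=P_lX''$ and \eqref{eq:HS} again, we get
\[
d_l^{-1}\big|\Tr\big(X''^*(Z\otimes\id_b\otimes X_1)\big)\big|\leqslant d_l^{-1}\|X''\|_\HS\,\|P_l(\id_{2b+k}\otimes X_1)\|_\HS\,\|Z\|\leqslant Cq^b\|Z\|.
\]

\medskip\noindent\textbf{Step 3.}
Up to this error, \eqref{eq:step1} equals
\[
d_l^{-1}\Tr\big(P_l(Z\otimes\id_b\otimes X_1X_1'^*)\big)=d_c^{-1}\Tr\big(\Phi_{b,c}(Z)X_1X_1'^*\big).
\]
Its modulus is at most $\|\Phi_{b,c}(Z)\|\,\|u^c(X_1)\|_2\,\|u^c(X_1')\|_2\leqslant C\rho^b\|Z\|$ by Proposition~\ref{prop:trace}. Adding the three contributions gives $|\langle TS_mx,S_mx'\rangle|\leqslant C^a\rho^b$. Since $b\geqslant m/4-e$, the theorem follows.
\end{proof}

We deduce a scalar estimate of the kind proved for $O_N^+$ in \cite[Thm 4.3]{FV}. Our rate is less precise, but it holds in both families and we control the dependence on the coefficients.

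\begin{cor}\label{cor:scalar}
For all $n\geqslant1$, $y,y'\in K^\circ_{\leqslant n}$ and $l,l'\in I$,
\[
|\langle\chi_l\,y\,\chi_{l'},y'\rangle|\leqslant C^n\rho^{l+l'}\|y\|_2\|y'\|_2 .
\]
\end{cor}

\begin{proof}
We may assume that $y\in K_a^\circ$ and $y'\in K_b^\circ$ are unit vectors, with $a,b\leqslant n$. The scalar product equals $\langle y\chi_{l'},\chi_ly'\rangle$, so we may also assume $|l-l'|\leqslant2n$. Let $m$ be the largest element of $I$ with $2m\leqslant\min(l,l')$.

The vector $[S_e,R_{y'}]\chi_i$ has components only in the $K_j$ with $|j-i-e|\leqslant b$. By Proposition~\ref{prop:loc}, its norm is at most $C^nq^i$. Summing over the $i\in I$ with $l-m\leqslant i<l$, we get
\[
\|\chi_ly'-S_m(\chi_{l-m}y')\|_2\leqslant C^nq^{l-m}\leqslant C^nq^m .
\]
Since $\chi_{l'}=S_m\chi_{l'-m}$, it follows that
\[
|\langle y\chi_{l'},\chi_ly'\rangle|\leqslant\|S_m^*yS_m\|\,\|y'\|+C^nq^m\|y\|\leqslant C^n\rho^m.
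\]
Finally, $m\geqslant(l+l')/4-n/2-e$.
\end{proof}

\section{The radial subalgebra}\label{sec:radial}

\subsection{Maximal amenability}

\begin{thm}\label{thm:absorb}
If $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$.
\end{thm}

\begin{proof}
Compose the compression $\B(\Hh)\to\B(L^2(Q))$ with a conditional expectation onto $Q$, and then with $h$. This gives a state $\varphi$ on $\B(\Hh)$ which extends $h$ and satisfies $\varphi(xT)=\varphi(Tx)$ for all $x\in Q$ and $T\in\B(\Hh)$.

For every finite partition of unity $(\pi_i)$ by projections of $Q\cap A$, we have
\[
\varphi(D_m)=\varphi\Big(\sum_i\pi_iD_m\pi_i\Big)\leqslant\max_i\|\pi_iD_m\pi_i\|.
\]
The $\pi_i$ can be chosen of arbitrarily small trace, so $\varphi(D_m)=0$ by Proposition~\ref{prop:shift}. By the Cauchy-Schwarz inequality, $\varphi(TD_m)=0$ and $\varphi(xD_mT)=\varphi(D_mTx)=0$ for all $T\in\B(\Hh)$ and $x\in Q$.

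Now let $x\in Q$ and $y\in K_a^\circ$. For every $m\in I$,
\[
|h(xy)|=|\varphi(x\,S_mS_m^*\,y\,S_mS_m^*)|\leqslant\|x\|\,\|S_m^*yS_m\|.
\]
By Theorem~\ref{thm:key}, $h(xy)=0$. Thus $x$ is orthogonal to $\Hh\ominus L^2(A)$, which means that $x\in A$.
\end{proof}

\begin{cor}\label{cor:masa}
The algebra $A$ is a singular and maximal amenable MASA. Moreover, $A_0'\cap M=A$ for every diffuse von Neumann subalgebra $A_0\subset A$.
\end{cor}

\begin{proof}
Maximal amenability is the case $A\subset Q$ of the theorem. A self-adjoint element of $A_0'\cap M$ generates with $A_0$ an abelian algebra, and a unitary normalizing $A$ generates with $A$ an amenable algebra. The theorem applies to both.
\end{proof}

\begin{cor}\label{cor:iff}
Let $\G$ be any $O^+(F)$ with $N\geqslant2$, or any $\Aut^+(B,\psi)$ with $\psi$ a $\delta$-form and $\dim B\geqslant4$. The algebra generated by the characters is maximal amenable in $L^\infty(\G)$ if and only if $\G$ is of Kac type and $N\geqslant3$, respectively $\dim B\geqslant5$.
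\end{cor}

\begin{proof}
If $\G$ is not of Kac type, this abelian algebra is not maximal abelian by \cite{KW}. If $\G$ is of Kac type with $N=2$ or $\dim B=4$, then $\G$ is coamenable, see \cite{Ban99,NT}. In that case $L^\infty(\G)$ is amenable and strictly larger than $A$. The remaining cases are covered by Corollary~\ref{cor:masa}.
\end{proof}

\subsection{Asymptotic freeness}

The following lemma is our substitute for the Cotlar identity of \cite{MR}. In its statement, $D_m\xi$ is the image of the vector $\xi\in\Hh$ under $D_m$.

\begin{lem}\label{lem:cotlar}
For all $m,m'\in I$ there is a constant $C'$ such that, for all $x,\xi,\zeta\in M$,
\[
|\langle xD_m\xi,D_{m'}\zeta\rangle|\leqslant\|\xi\|\,\|\zeta\|\Big(2\|D_m(x^*)\|_2+\|D_{m'}x\|_2+C'\sum_{n\in I}(n+1)q^{n/2}\|p_nx\|_2\Big).
\]
\end{lem}

\begin{proof}
In this proof, $C'$ denotes constants which may depend on $m$ and $m'$. Let $J$ be the involution $\eta\mapsto\eta^*$ of $\Hh$, and put $T=D_m$ and $T'=JD_{m'}J$. These are self-adjoint contractions of degree $0$. By Proposition~\ref{prop:loc} and \eqref{eq:leibniz}, $\loc(D_m)$ and $\loc(D_{m'})$ are finite.

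The operator $JS_{m'}J$ is the component of degree $m'$ of $R_{\chi_{m'}}$. Hence $[T,JS_{m'}J]p_n=p_{n+m'}[T,R_{\chi_{m'}}]p_n$ has norm at most $C'q^n$. Taking adjoints and using the Leibniz rule, we get $\|[T,T']p_n\|\leqslant C'q^n$.

For $\xi,\eta\in\Pol(\G)$, put $\partial(\xi,\eta)=T(\xi\eta)-(T\xi)\eta$ and $\partial'(\xi,\eta)=T'(\xi\eta)-\xi(T'\eta)$. Consider
\begin{align*}
\Gamma(\xi,\eta)&=(T\xi)(T'\eta)-T\big(\xi(T'\eta)\big)-T'\big((T\xi)\eta\big)+TT'(\xi\eta)\\
&=T'\partial(\xi,\eta)-\partial(\xi,T'\eta)+[T,T'](\xi\eta)\\
&=T\partial'(\xi,\eta)-\partial'(T\xi,\eta).
\end{align*}
Let $\xi\in K_{r+j}$ and $\eta\in K_{j+s}$ be unit vectors, and let $n=r+s$. By the definition of $\loc$, we have $\|p_n\partial(\xi,\eta)\|_2\leqslant C'q^r$ and, after applying $J$, $\|p_n\partial'(\xi,\eta)\|_2\leqslant C'q^s$. The second expression for $\Gamma$, together with Lemma~\ref{lem:RD}, bounds $\|p_n\Gamma(\xi,\eta)\|_2$ by $C'q^r$. The third bounds it by $C'q^s$. It is thus at most $C'q^{n/2}$. For arbitrary $\xi,\eta\in\Pol(\G)$ we obtain
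\[
\|p_n\Gamma(\xi,\eta)\|_2\leqslant C'q^{n/2}\sum_{r+s=n}\sum_j\|p_{r+j}\xi\|_2\|p_{j+s}\eta\|_2\leqslant C'(n+1)q^{n/2}\|\xi\|_2\|\eta\|_2 .
\]

Now take $\eta=\zeta^*$ and pair the first expression for $\Gamma$ with $x^*$:
\[
\langle xD_m\xi,D_{m'}\zeta\rangle=\langle\xi(T'\eta)-T'(\xi\eta),T(x^*)\rangle+\langle(T\xi)\eta,T'(x^*)\rangle+\langle\Gamma(\xi,\eta),x^*\rangle.
\]
This proves the lemma for $\xi,\zeta\in\Pol(\G)$. The left-hand side is $\|\cdot\|_2$-continuous in $\xi$ and $\zeta$, so Kaplansky's density theorem gives the general case.
\end{proof}

\begin{thm}\label{thm:free}
Let $A_0\subset A$ be a diffuse von Neumann subalgebra and let $\omega$ be a free ultrafilter on $\N$. Then $M$ and $A_0'\cap M^\omega$ are free with amalgamation over $A$ in $M^\omega$.
\end{thm}

\begin{proof}
We view $M^\omega$ inside the Hilbert space ultrapower $\Hh^\omega$, on which $\B(\Hh)$ acts diagonally. Put
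\begin{align*}
\mathcal C&=\{x\in A_0'\cap M^\omega:\E_A(x)=0\},\\
\mathcal X&=\{\xi\in M^\omega:D_m\xi=0\text{ for all }m\in I\},\\
\mathcal Y&=\{\xi\in M^\omega:\|S_m^*\xi\|_2\to0\text{ as }m\to\infty\}.
\end{align*}
The spaces $\mathcal X$ and $\mathcal Y$ are orthogonal. Moreover $\mathcal Y$ is $\|\cdot\|_2$-closed in $M^\omega$ and contains $M$. For $x\in\mathcal C$, the element $\E_M(x)$ belongs to $A_0'\cap M=A$, so that $\E_M(x)=0$. In other words, a bounded sequence representing $x$ tends weakly to $0$ along $\omega$.

\medskip\noindent\textbf{Step 1:} $\mathcal C\subset\mathcal X$.
Since $\loc(D_m)<\infty$, the commutator $[D_m,R_w]$ is compact for every $w\in\Pol(\G)$. So for $x,x'\in M^\omega$ with $\E_M(x)=0$, we have
\[
\langle D_m(xw),x'\rangle=\langle D_mx,x'w^*\rangle.
\]
Both sides are $\|\cdot\|_2$-continuous in $w$, hence this holds for all $w\in M$.

Let $x\in\mathcal C$ and let $(\pi_i)$ be a finite partition of unity by projections of $A_0$. We apply the identity to $x\pi_i=\pi_ix$, with $w=\pi_i$ and $x'=x$:
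\[
\langle D_mx,x\rangle=\sum_i\langle D_m(x\pi_i),x\pi_i\rangle\leqslant\max_i\|\pi_iD_m\pi_i\|\,\|x\|_2^2 .
\]
By Proposition~\ref{prop:shift}, $D_mx=0$.

\medskip\noindent\textbf{Step 2:} $\mathcal C\mathcal Y\subset\mathcal X$.
Let $x\in\mathcal C$, $\xi\in\mathcal Y$ and $\zeta=x\xi$, and apply Lemma~\ref{lem:cotlar} to bounded representing sequences. The right-hand side tends to $0$ along $\omega$, because $x,x^*\in\mathcal X$, $\E_M(x)=0$ and each $p_n$ has finite rank. Writing $\xi=D_m\xi+S_mS_m^*\xi$, we get
\[
|\langle x\xi,D_{m'}\zeta\rangle|\leqslant\|x\|\,\|S_m^*\xi\|_2\,\|\zeta\|_2
\]
for all $m,m'\in I$. Letting $m\to\infty$ gives $\langle\zeta,D_{m'}\zeta\rangle=0$, so that $\zeta\in\mathcal X$.

\medskip\noindent\textbf{Step 3:} $(M\ominus A)\mathcal X\subset\mathcal Y$.
Let $\xi\in\mathcal X$ and $y\in K^\circ_{\leqslant n}$. Since $\xi=S_mS_m^*\xi$, Theorem~\ref{thm:key} gives
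\[
\|S_m^*(y\xi)\|_2\leqslant\|S_m^*yS_m\|\,\|\xi\|_2\longrightarrow0.
\]
Such elements $y$ are $\|\cdot\|_2$-dense in $M\ominus A$, and $\|y\xi\|_2\leqslant\|y\|_2\|\xi\|$. As $\mathcal Y$ is closed, the inclusion follows.

\medskip
Let $z$ be a non-empty alternating product of elements of $\mathcal C$ and of $M\ominus A$. Since these spaces are $A$-bimodules, it is enough to show that $z$ has trace zero. This is clear if $z\in M\ominus A$. If $z$ begins with an element of $\mathcal C$, then $z\in\mathcal X$, by induction from Steps 2 and 3 and the inclusion $M\subset\mathcal Y$. Such a product is therefore orthogonal to $M$. It has trace zero, and so does $yz$ for every $y\in M\ominus A$. This covers all cases.
\end{proof}

Products of length four give $yx\perp x'y'$ for all $x,x'\in\mathcal C$ and $y,y'\in M\ominus A$. So the asymptotic orthogonality property of \cite{VW} holds for all $N\geqslant3$.

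\subsection{The bimodule}

\begin{thm}\label{thm:bimodule}
The $A$-$A$-bimodule $\Hh\ominus L^2(A)$ is isomorphic to $(L^2(A)\otimes L^2(A))^{\oplus\infty}$. The MASA $A$ is mixing and its Puk\'anszky invariant is $\{\infty\}$.
\end{thm}

\begin{proof}
We obtain analytic densities as in \cite[Sec 5.3]{FV}, and then compute the multiplicity by a growth argument.

By the proof of Proposition~\ref{prop:shift}, the law $\mu$ of $\chi_e$ is the image of the semicircle law under $s\mapsto s$ if $e=1$, and under $s\mapsto s^2-1$ if $e=2$. It is equivalent to the Lebesgue measure on a compact interval $\Sigma$. We have $\chi_l=T_l(\chi_e)$ for a polynomial $T_l$, whose value at the image of $s=z+z^{-1}$ is $\sum_{i=0}^lz^{l-2i}$. Hence $|T_l|\leqslant l+1$ on $\Sigma$. Moreover, for every $r>1$ there is a complex neighbourhood of $\Sigma$ on which $|T_l|\leqslant(l+1)r^l$ for all $l$.

For $y,y'\in K^\circ_{\leqslant n}$, put $c_{l,l'}=\langle\chi_ly\chi_{l'},y'\rangle$ and
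\[
f_{y,y'}(s,s')=\sum_{l,l'\in I}c_{l,l'}\,T_l(s)T_{l'}(s').
\]
By Corollary~\ref{cor:scalar}, this function is analytic on a neighbourhood of $\Sigma^2$. Since the $T_l$ are orthonormal in $L^2(\mu)$, it is the density with respect to $\mu\otimes\mu$ of the joint spectral measure of $(\chi_e,R_{\chi_e})$ associated with $y$ and $y'$. We can therefore disintegrate
\[
\Hh\ominus L^2(A)=\int_{\Sigma^2}^\oplus\Hh_{s,s'}\,d\mu(s)\,d\mu(s'),
\]
with $\langle y(s,s'),y'(s,s')\rangle=f_{y,y'}(s,s')$ almost everywhere. We must show that almost all fibres are infinite-dimensional.

By Corollary~\ref{cor:scalar}, there is a constant $C_0$ such that $|c_{l,l'}|\leqslant\rho^{(l+l')/2}\|y\|_2\|y'\|_2$ whenever $l+l'\geqslant C_0n$. For the other terms we use $|c_{l,l'}|\leqslant(l+1)(l'+1)\|y\|_2\|y'\|_2$. This gives
\[
\sup_{\Sigma^2}|f_{y,y'}|\leqslant Cn^6\|y\|_2\|y'\|_2 .
\]
Let $n\in I\setminus\{0\}$ and let $(y_i)$ be an orthonormal basis of $K^\circ_{\leqslant n}$. At every point of $\Sigma^2$, the Gram matrix $(f_{y_i,y_j})_{i,j}$ is positive and has norm at most $Cn^6$. The integral of its trace is $\dim K^\circ_{\leqslant n}\geqslant d_n^2-1$. Its rank is therefore at least $(d_n^2-1)/(Cn^6)$ at some point. Since its minors are analytic, the same bound holds almost everywhere. As $d_n$ grows exponentially, $\dim\Hh_{s,s'}=\infty$ almost everywhere.

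Finally, $(c_{l,l'})$ is the matrix of the operator $x\mapsto\E_A(y'^*xy)$ on $L^2(A)$, which is therefore Hilbert-Schmidt. So $\|\E_A(y'^*x_iy)\|_2\to0$ for every weakly null sequence of unitaries $x_i\in A$. By density this extends to all $y,y'\in M\ominus A$, which is the mixing property.
\end{proof}

The next statement is known for free orthogonal quantum groups \cite{VV} and for $\dim B\geqslant8$ \cite{Bra}. The present proof also covers $S_5^+$, $S_6^+$ and $S_7^+$.

\begin{cor}
The algebra $M$ is a full factor of type $\mathrm{II}_1$.
\end{cor}

\begin{proof}
A central projection $z$ of $M$ belongs to the MASA $A$ and satisfies $z\Hh(1-z)=0$. By Theorem~\ref{thm:bimodule} we get $z\otimes(1-z)=0$, so $M$ is a factor.

Let $x\in M'\cap M^\omega$ have trace zero. Then $\E_M(x)$ and $\E_M(x^*x)$ are central, hence scalar, and in particular $\E_A(x)=0$. For a non-zero $y\in M\ominus A$, Theorem~\ref{thm:free} gives
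\[
0=\langle yx,xy\rangle=\|xy\|_2^2=\|x\|_2^2\|y\|_2^2.
\]
Thus $x=0$.
\end{proof}

\subsection{Concluding remarks}

Corollary~\ref{cor:iff} shows that the hypotheses on $\G$ cannot be weakened within the two families. We have not tried to optimize the rate $\rho$ in Theorem~\ref{thm:key}.

In free products, absorption can also be derived from $1$-bounded entropy \cite{HJNS}. That approach does not apply to $L^\infty(O_N^+)$, which is strongly $1$-bounded \cite{BV}. In particular we do not know whether \emph{every} diffuse maximal amenable subalgebra of $M$ is absorbing, which would be the analogue of the Peterson-Thom conjecture. Proposition~\ref{prop:loc} is not specific to $A$ and may be useful for that question, but the proof of Proposition~\ref{prop:shift} relies on the explicit form of the characters.

\begin{thebibliography}{99}

\bibitem{Ban96} T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996).

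\bibitem{Ban99} T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999).

\bibitem{BC} R.~Boutonnet and A.~Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{Bra} M.~Brannan, \emph{Reduced operator algebras of trace-preserving quantum automorphism groups}, Doc. Math. \textbf{18} (2013).

\bibitem{BV} M.~Brannan and R.~Vergnioux, \emph{Orthogonal free quantum group factors are strongly $1$-bounded}, Adv. Math. \textbf{329} (2018).

\bibitem{CFRW} J.~Cameron, J.~Fang, M.~Ravichandran and S.~White, \emph{The radial masa in a free group factor is maximal injective}, J. London Math. Soc. \textbf{82} (2010).

\bibitem{DV} A.~De~Rijdt and N.~Vander~Vennet, \emph{Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries}, Ann. Inst. Fourier \textbf{60} (2010).

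\bibitem{FV} A.~Freslon and R.~Vergnioux, \emph{The radial MASA in free orthogonal quantum groups}, J. Funct. Anal. \textbf{271} (2016), arXiv:1601.04204.

\bibitem{HJNS} B.~Hayes, D.~Jekel, B.~Nelson and T.~Sinclair, \emph{A random matrix approach to absorption in free products}, arXiv:1912.11569.

\bibitem{HI} C.~Houdayer and A.~Ioana, \emph{Asymptotic freeness in tracial ultraproducts}, arXiv:2309.15029.

\bibitem{Ka} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968).

\bibitem{KL} L.~Kauffman and S.~Lins, \emph{Temperley-Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. \textbf{134}, Princeton University Press, 1994.

\bibitem{KW} J.~Krajczok and M.~Wasilewski, \emph{On the von Neumann algebra of class functions on a compact quantum group}, arXiv:2103.06216.

\bibitem{MR} T.~Mei and \'E.~Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017).

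\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

\bibitem{Oz} N.~Ozawa, \emph{A remark on amenable von Neumann subalgebras in a tracial free product}, arXiv:1501.06373.

\bibitem{Po} S.~Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983).

\bibitem{VV} S.~Vaes and R.~Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007).

\bibitem{Ver} R.~Vergnioux, \emph{The property of rapid decay for discrete quantum groups}, J. Operator Theory \textbf{57} (2007).

\bibitem{VW} R.~Vergnioux and X.~Wang, \emph{Maximal amenability of the radial subalgebra in free quantum group factors}, arXiv:2401.07785.

\bibitem{Wen} C.~Wen, \emph{Maximal amenability and disjointness for the radial masa}, arXiv:1505.00302.

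\end{thebibliography}

\end{document}
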